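\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\let\le\leqslant
\let\ge\geqslant
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Small circles and unmeasurable colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Davies recently proved that, for finitely many forbidden distances with rational squares,
\[
 \overline\alpha_D(\R^d)=m_D(\R^d)
 \qquad\text{and}\qquad
 \chi_D(\R^d)=\chi_D^{(m)}(\R^d)
\]
whenever $d\ge4$, and that for $d\ge5$ the left-hand sides are unchanged on passing to $\Q^d$.
We give a short proof of the whole of this theorem.
It uses no conic duality, exponential sum estimates or measure rigidity.
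The main step applies the Cauchy--Schwarz inequality to a small circle on a forbidden sphere, and the only number theory is the three-square theorem.
For $\R^d$, the same proof covers every $d\ge3$ and every set of forbidden distances.
\end{abstract}

\section{Introduction}

Let $\chi(\R^d)$ be the fewest colours with which $\R^d$ can be coloured without a monochromatic pair at distance $1$.
Determining $\chi(\R^2)$ is the Hadwiger--Nelson problem, whose history is told in~\cite{Soifer}.
In 2018 de Grey~\cite{deGrey} showed that four colours are too few, and a recent paper of OpenAI~\cite{OpenAI} rules out five, leaving
\[
 6\le\chi(\R^2)\le7.
\]

Lower bounds come more easily for the measurable chromatic number $\chi^{(m)}(\R^d)$, in which only Lebesgue measurable colour classes are allowed.
Falconer~\cite{Falconer} had reached five colours in the plane by 1981, and Sz\'ekely~\cite{Szekely} expected that the two parameters can be different.

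Both make sense for any set $D\subseteq(0,\infty)$ of forbidden distances.
Call a set \emph{$D$-avoiding} if none of its distances lies in $D$.
For $X\subseteq\R^d$, let $\chi_D(X)$ be the least number of $D$-avoiding sets that cover $X$, and let $\chi_D^{(m)}(\R^d)$ be the least number of measurable ones that cover $\R^d$.
These are $\infty$ if there is no finite cover.
There is a corresponding pair of density parameters.
We let $\overline\alpha_D(X)$ be the largest $\alpha$ such that every finite $F\subseteq X$ has a $D$-avoiding subset of size at least $\alpha|F|$, and we let $m_D(\R^d)$ be the supremum of the upper densities of measurable $D$-avoiding sets.
Contrary to Sz\'ekely's expectation, Davies proved the following.

\begin{theorem}[Davies~\cite{Davies}]\label{thm:davies}
Let $D\subset(0,\infty)$ be finite and nonempty, with $r^2\in\Q$ for all $r\in D$.
Then $\overline\alpha_D(\R^4)=m_D(\R^4)$ and $\chi_D(\R^4)=\chi_D^{(m)}(\R^4)$, and for every $d\ge5$,
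\[
 \overline\alpha_D(\Q^d)=\overline\alpha_D(\R^d)=m_D(\R^d)
 \qquad\text{and}\qquad
 \chi_D(\Q^d)=\chi_D(\R^d)=\chi_D^{(m)}(\R^d).
\]
\end{theorem}

His proof encodes the measurable parameters by finite copositive certificates, building on DeCorte, de Oliveira Filho and Vallentin~\cite{DOV}.
It moves these certificates to lattices using quaternions, specially constructed rotations, and estimates for integer points on $3$-spheres such as that of Magyar~\cite{Magyar}.

A second approach originates in~\cite{OpenAI}.
There a colouring of the plane is made random and invariant, projected onto the functions that vary continuously under translation, and then sampled.
Li and Su~\cite{LiSu} adapted this to prove the density equality for $\R^2$ and $D=\{1\}$, and Koshelev, Kupavskii and Voronov~\cite{KKV} used it to prove $\chi(\R^3)=\chi^{(m)}(\R^3)$.
The difficulty is to show that the projection still avoids the forbidden distance.
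All three papers rely for this on a rigidity theorem for measures on the dual of the algebraic plane~\cite[Theorem~2.3]{OpenAI}, which is proved with Furstenberg--Zimmer towers.
To our knowledge, only the proof of Davies has so far reached $\Q^d$.

We show that above the plane this difficulty has an elementary solution, which also works over $\Q$.

\begin{theorem}\label{thm:main}
Let $D\subseteq(0,\infty)$ be nonempty, and suppose that either
\begin{enumerate}
\item[\textup{(a)}] $K=\R$ and $d\ge3$, or
\item[\textup{(b)}] $K=\Q$, $d\ge5$, and $r^2\in\Q$ for all $r\in D$.
\end{enumerate}
Then
\[
 \overline\alpha_D(K^d)=m_D(\R^d)
 \qquad\text{and}\qquad
 \chi_D(K^d)=\chi_D^{(m)}(\R^d).
\]
\end{theorem}

The two cases together contain Theorem~\ref{thm:davies}.
Case (a) also removes the conditions on $D$.
For example, a measurable subset of $\R^d$ with positive upper density realises all large distances when $d\ge2$~\cite{FKW,Bourgain}, so $\chi_D(\R^d)=\infty$ for every $d\ge3$ and every unbounded $D$.
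In these dimensions this disproves Bukh's conjecture~\cite{Bukh} that algebraically independent distances give a finite chromatic number.
Our method does not apply to the plane.
Nor does it recover the additional observation in~\cite{Davies} that $\chi(\R^4)$ is attained over a quadratic field.

\medskip

We follow the scheme of~\cite[Section~4]{OpenAI}: randomise, project and sample.
The new ingredient is Theorem~\ref{thm:circle}, which takes the place of rigidity.
Let $U_v$ denote translation by $v$, and let $h$ be the part of a colour indicator that the projection discards.
We must show that $\ip{U_vh}{h}$ cannot stay below a negative constant on a cap of a forbidden sphere.
Take points $v_j=y+t_jx$ on a small circle in the cap, where $x$ is a short vector in a plane perpendicular to $y$ and $t_1,\ldots,t_N$ are rotations of that plane.
By Cauchy--Schwarz, the average of the $\ip{U_{v_j}h}{h}$ is controlled by the correlations at the differences
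\[
 v_j-v_l=(t_j-t_l)x.
\]
The centre $y$ has disappeared, and these differences are linear in $x$.
Moreover $x$ is essentially unconstrained, since $y$ can be chosen afterwards to put the circle on the sphere.
An average over a sphere has thus become an average over a neighbourhood of $0$ in a plane, where a mean ergodic theorem applies.
Over $\Q$ we need three coordinates to choose $y$, which is why $d\ge2+3$ in case (b).

Section~\ref{sec:prelim} fixes notation and recalls the classical facts that we use.
Section~\ref{sec:continuous} studies the projection, and Section~\ref{sec:circles} contains the argument with circles.
Section~\ref{sec:transfer} constructs the measurable sets, and Section~\ref{sec:main} deduces Theorem~\ref{thm:main}.

\section{Preliminaries and classical inputs}\label{sec:prelim}

From now on $K$, $d$ and $D$ satisfy (a) or (b), and $V:=K^d$ carries its Euclidean topology.
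Subspaces of $V$ are $K$-linear.
We write $|x|$ for the Euclidean norm and $\|f\|$ for the norm in a Hilbert space, always over $\R$.
The upper density of a measurable set $A\subseteq\R^d$ is
\[
 \limsup_{R\to\infty}\,(2R)^{-d}\operatorname{vol}\bigl(A\cap[-R,R]^d\bigr).
\]

Half of Theorem~\ref{thm:main} is well known, namely
\begin{equation}\label{eq:easy}
 m_D(\R^d)\le\overline\alpha_D(V)
 \qquad\text{and}\qquad
 \chi_D(V)\le\chi_D^{(m)}(\R^d).
\end{equation}
The second inequality holds by restriction.
The first is due to Larman and Rogers~\cite{LR}.
If $A$ is measurable and $D$-avoiding and $F\subset V$ is finite, then each set $F\cap(A-x)$ is $D$-avoiding, and averaging over $x$ in large cubes shows that one of them has size at least $|F|$ times the upper density of $A$.

Apart from basic measure theory and functional analysis, we need two facts about rational points.
For the first, see~\cite[Chapter~IV, Appendix]{Serre}.

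\begin{theorem}[Legendre, Gauss]\label{thm:three}
Every positive integer not of the form $4^a(8b+7)$ is a sum of three squares of integers.
In particular, this applies to every positive integer congruent to $2$ modulo $4$.
\end{theorem}

\begin{lemma}\label{lem:dense}
Orthonormal bases contained in $K^n$ are dense among all orthonormal bases of $\R^n$.
If a sphere in $\R^n$ centred at $0$ meets $K^n$, then its points in $K^n$ are dense in it.
\end{lemma}

\begin{proof}
Every orthogonal matrix is a product of reflections $I-2aa^T/|a|^2$.
Approximating each $a$ by a rational vector shows that the rational orthogonal matrices are dense in the orthogonal group.
Both statements follow, the second because this group is transitive on the sphere.
\end{proof}

\section{Continuous vectors}\label{sec:continuous}

In this section we show that the continuous part of a vector can be obtained by averaging short translates, and that the remaining part is almost entirely discontinuous along most lines.

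A \emph{representation} of a subspace $W\subseteq V$ on a Hilbert space $H$ is a family $(U_w)_{w\in W}$ of linear isometries of $H$ with $U_0=I$ and $U_{v+w}=U_vU_w$.
No continuity is assumed.
Put
\[
 H_W:=\{f\in H:\ \|U_wf-f\|\to0\text{ as }w\to0\text{ in }W\}.
\]
This is a closed subspace, and we write $P_W$ for the orthogonal projection onto it.
A representation of $V$ restricts to every subspace $W$.
In that case each $U_v$ with $v\in V$ preserves $H_W$, by commutativity, and preserves $H_W^\perp$, because $U_v^*=U_{-v}$.

Our first lemma is a local mean ergodic theorem.
It is a form of the decomposition of de Leeuw and Glicksberg~\cite{dLG}, and we prove it by Birkhoff's least-norm argument~\cite{Birkhoff}.
Versions phrased with invariant means appear in~\cite[Section~2]{OpenAI} and~\cite[Section~5]{KKV}.

\begin{lemma}\label{lem:ergodic}
Let $(U_w)$ be a representation of $W$ on $H$, and let $f\in H$.
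For every $\delta>0$, the vector $P_Wf$ lies in the closed convex hull $C_\delta$ of $\{U_wf:w\in W,\ |w|<\delta\}$.
\end{lemma}

\begin{proof}
Let $g_\delta$ be the point of least norm in $C_\delta$.
As $\delta\downarrow0$, the numbers $\|g_\delta\|^2$ increase to a limit $L\le\|f\|^2$, so $\eta(\delta):=(L-\|g_\delta\|^2)^{1/2}$ tends to $0$.
Every $g'\in C_\delta$ satisfies $\ip{g'-g_\delta}{g_\delta}\ge0$, and hence $\|g'-g_\delta\|^2\le\|g'\|^2-\|g_\delta\|^2$.
If $|w|\le\delta/2$ and $\delta'\le\delta/2$, we may take $g'=U_wg_{\delta'}$ and obtain
\[
 \|U_wg_{\delta'}-g_\delta\|\le\eta(\delta).
\]
The case $w=0$ shows that $g_{\delta'}$ converges as $\delta'\downarrow0$, and its limit $g$ lies in every $C_\delta$.
Passing to the limit gives $\|U_wg-g\|\le2\eta(\delta)$ for $|w|\le\delta/2$, so $g\in H_W$.
Finally, for $e\in H_W$ and every $\delta>0$,
\[
 |\ip{g-f}{e}|\le\sup_{|w|<\delta}|\ip{U_wf-f}{e}|\le\|f\|\sup_{|w|<\delta}\|U_{-w}e-e\|.
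\]
The right-hand side tends to $0$ with $\delta$.
Thus $f-g\perp H_W$, and $g=P_Wf$.
\end{proof}

Our circles will each lie in a plane, and a vector orthogonal to $H_V$ may well be continuous along a given plane.
The next lemma lets us choose a plane for which this is not a problem.
A planar analogue for rotation-invariant measures is used in~\cite[Section~2]{OpenAI}.

\begin{lemma}\label{lem:lines}
Let $(U_v)$ be a representation of $V$ on $H$, and let $h\perp H_V$.
If $m\ge d$ and any $d$ of the vectors $a_1,\ldots,a_m\in V$ are linearly independent, then
\[
 \sum_{j=1}^m\|P_{Ka_j}h\|^2\le(d-1)\|h\|^2.
\]
\end{lemma}

\begin{proof}
Write $P_j:=P_{Ka_j}$.
The range of $P_j$ is closed and invariant under every $U_v$, so by Lemma~\ref{lem:ergodic} it is invariant under every $P_l$.
As these operators are self-adjoint, they commute.
Therefore
\[
 Q_J:=\prod_{j\in J}P_j\prod_{j\notin J}(I-P_j)\qquad(J\subseteq\{1,\ldots,m\})
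\]
are mutually orthogonal projections with sum $I$.
A vector that is continuous along each line of a basis lies in $H_V$, since $\|U_{v+w}f-f\|\le\|U_vf-f\|+\|U_wf-f\|$.
So if $|J|\ge d$, the range of $Q_J$ lies in $H_V$, and $Q_Jh=0$.
Hence
\[
 \sum_j\|P_jh\|^2=\sum_J|J|\,\|Q_Jh\|^2\le(d-1)\|h\|^2.\qedhere
\]
\end{proof}

\section{Small circles on spheres}\label{sec:circles}

This section is the heart of the proof.
We begin by finding centres for our circles.
The following lemma is the only point at which the cases (a) and (b) differ.

\begin{lemma}\label{lem:centre}
Let $r\in D$, let $F\subset K^2$ be finite, and let $\delta>0$.
There is a $z\in K^2$ with $|z|<\delta$ such that, for every $x\in F+z$ with $|x|<r$, some $y\in K^{d-2}$ satisfies $|x|^2+|y|^2=r^2$.
\end{lemma}

\begin{proof}
In case (a), take $z=0$.
In case (b), choose an integer $M>\sqrt2/\delta$ with $MF\subseteq2\Z^2$ and $M^2r^2\in4\Z$, and take $z=(1,1)/M$.
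For $x$ as in the statement, both coordinates of $Mx$ are odd, so $M^2(r^2-|x|^2)$ is a positive integer congruent to $2$ modulo $4$.
Since $d-2\ge3$, Theorem~\ref{thm:three} supplies $y$.
\end{proof}

We can now carry out the argument described in the introduction.
The passage to differences in it is van der Corput's trick.

\begin{theorem}\label{thm:circle}
Let $(U_v)$ be a representation of $V$ on $H$, and let $h\perp H_V$.
Let $r\in D$, and let $O\subseteq\R^d$ be an open set containing a point of norm $r$.
Then
\[
 \sup\{\ip{U_vh}{h}:v\in V\cap O,\ |v|=r\}\ge0.
\]
\end{theorem}

\begin{proof}
We may assume that $\|h\|\le1$.
Fix $0<\varepsilon<1$ and an integer $N>1/\varepsilon$.

We first choose the plane of the circle.
Consider the orthonormal bases $b_1,\ldots,b_d$ of $\R^d$ with $rb_d\in O$.
They form a nonempty open set of bases, and this remains true if $b_1$ is also required to avoid finitely many given proper subspaces.
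By Lemma~\ref{lem:dense}, we can therefore choose, one after another, arbitrarily many such bases inside $V$ so that any $d$ of their first vectors are linearly independent.
By Lemma~\ref{lem:lines}, one of these bases satisfies $\|P_{Kb_1}h\|<\varepsilon$.
Use it as a coordinate system, so that $V=\Pi\oplus K^{d-2}$ with $\Pi=Kb_1+Kb_2$.
Since $H_\Pi\subseteq H_{Kb_1}$, we have
\begin{equation}\label{eq:plane}
 \|P_\Pi h\|<\varepsilon.
\end{equation}
Choose $0<\delta<r$ so that $O$ contains the open ball of radius $2\delta$ about $rb_d$.

Next we choose the radius.
Identify $\Pi$ with the field $K(\mathbf i)\subseteq\mathbb C$, and put $t_j:=(j+\mathbf i)/(j-\mathbf i)$ for $1\le j\le N$.
These are distinct elements of $\Pi$ of modulus $1$.
Define a representation of $\Pi$ on the direct sum of $N(N-1)$ copies of $H$ by
\[
 \widetilde U_x:=\bigoplus_{j\ne l}U_{(t_j-t_l)x}\qquad(x\in\Pi),
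\]
and put $\widetilde h:=(h,\ldots,h)$, so that $\|\widetilde h\|\le N$.
Multiplication by $t_j-t_l\ne0$ is a homeomorphism of $\Pi$, so the continuous vectors of this representation are exactly those with all components in $H_\Pi$.
By~\eqref{eq:plane}, the projection of $\widetilde h$ onto them has norm less than $N\varepsilon$.
Lemma~\ref{lem:ergodic} now gives a finite set $F\subset\Pi$ of points of norm less than $\delta/2$, and weights $\lambda_w\ge0$ with sum $1$, such that
\[
 \Bigl\|\sum_{w\in F}\lambda_w\widetilde U_w\widetilde h\Bigr\|<N\varepsilon.
\]
Let $z\in\Pi$, with $|z|<\delta/2$, be given by Lemma~\ref{lem:centre} for $F$.
Applying $\widetilde U_z$ to this convex combination and pairing with $\widetilde h$, we find an $x\in F+z$ with $\ip{\widetilde U_x\widetilde h}{\widetilde h}<N^2\varepsilon$.
For this $x$,
\begin{equation}\label{eq:circle}
 \Bigl\|\frac1N\sum_{j=1}^NU_{t_jx}h\Bigr\|^2
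 =\frac{\|h\|^2}{N}+\frac1{N^2}\sum_{j\ne l}\ip{U_{(t_j-t_l)x}h}{h}
 <2\varepsilon.
\end{equation}

It remains to choose the centre.
We have $|x|<\delta<r$; put $\rho:=(r^2-|x|^2)^{1/2}$.
By the choice of $z$ and Lemma~\ref{lem:dense}, the points of $K^{d-2}$ are dense in the sphere of radius $\rho$ in $\R^{d-2}$.
This sphere contains $\rho b_d$, and $0\le r-\rho\le|x|<\delta$.
So there is a $y\in K^{d-2}$ with $|y|=\rho$ and $|y-rb_d|<\delta$.
The points $v_j:=y+t_jx$ lie in $V\cap O$ and have norm $r$.
By Cauchy--Schwarz and~\eqref{eq:circle},
\[
 \frac1N\sum_{j=1}^N\ip{U_{v_j}h}{h}
 =\Bigl\langle\frac1N\sum_{j=1}^NU_{t_jx}h,\;U_{-y}h\Bigr\rangle
 \ge-\sqrt{2\varepsilon}.
\]
As $\varepsilon$ was arbitrary, the theorem follows.
\end{proof}

If $g\in H_V$, then $v\mapsto U_vg$ is uniformly continuous on $V$, so it extends to a uniformly continuous map from $\R^d$ to $H$.
We write $U_xg$ for this extension too.
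By continuity, $\ip{U_{x+u}g}{U_xg}=\ip{U_ug}{g}$ for all $x,u\in\R^d$.
Theorem~\ref{thm:circle} will be used in the following form.

\begin{theorem}\label{thm:project}
Let $(U_v)$ be a representation of $V$ on $H$.
Suppose that $f\in H$ satisfies $\ip{U_vf}{f}=0$ for all $v\in V$ with $|v|\in D$.
Then $g:=P_Vf$ satisfies $\ip{U_ug}{g}\le0$ for all $u\in\R^d$ with $|u|\in D$.
\end{theorem}

\begin{proof}
Put $h:=f-g$.
Since $H_V$ and $H_V^\perp$ are invariant,
\[
 \ip{U_vg}{g}+\ip{U_vh}{h}=\ip{U_vf}{f}=0\qquad(v\in V,\ |v|\in D).
\]
Suppose that $|u|\in D$ and $\ip{U_ug}{g}>\eta>0$.
Then $O:=\{x\in\R^d:\ip{U_xg}{g}>\eta\}$ is an open set containing $u$, and $\ip{U_vh}{h}<-\eta$ for every $v\in V\cap O$ with $|v|=|u|$.
This contradicts Theorem~\ref{thm:circle}.
\end{proof}

\section{Measurable transference}\label{sec:transfer}

We now use Theorem~\ref{thm:project} to build measurable sets.
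The outline is that of~\cite[Section~4]{OpenAI} and~\cite[Section~5]{LiSu}, except that no invariance under rotations is needed.
Partial colourings let us treat the two parameters at once.

A \emph{partial $k$-colouring} of $X\subseteq V$ is a map $\omega:X\to\{0,1,\ldots,k\}$ such that $\omega^{-1}(i)$ is $D$-avoiding for $1\le i\le k$.
The points with $\omega(x)\ne0$ are \emph{coloured}.
Say that $V$ is \emph{$(k,\alpha)$-colourable} if every finite $F\subset V$ has a partial $k$-colouring with at least $\alpha|F|$ coloured points.
The partial $k$-colourings of $V$ form a closed subset $\Omega$ of the compact space $\{0,\ldots,k\}^V$, and $V$ acts on $\Omega$ by the homeomorphisms $(T_v\omega)(x):=\omega(x+v)$.
We start with the usual Furstenberg correspondence.

\begin{lemma}\label{lem:random}
If $V$ is $(k,\alpha)$-colourable, then there is a Radon probability measure $\mu$ on $\Omega$ that is invariant under every $T_v$ and satisfies $\mu\{\omega:\omega(0)\ne0\}\ge\alpha$.
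\end{lemma}

\begin{proof}
Let $S\subset V$ be finite and let $n\ge1$.
The group generated by $S$ is free abelian of finite rank, so a large box $F$ in it satisfies $|(F+s)\triangle F|\le|F|/n$ for all $s\in S$.
Choose $\omega\in\Omega$ that vanishes outside $F$ and colours at least $\alpha|F|$ points.
Let $\mu_{S,n}$ be the law of $T_v\omega$ for uniformly random $v\in F$.
This measure gives mass at least $\alpha$ to the clopen event that $0$ is coloured.
For $s\in S$ and continuous $\varphi:\Omega\to\R$, its integrals of $\varphi$ and $\varphi\circ T_s$ differ by at most $\|\varphi\|_\infty/n$.
So any weak-$*$ cluster point of the net $(\mu_{S,n})$, as $S$ and $n$ increase, is as required.
\end{proof}

Sampling will give sets that avoid $D$ only up to null sets.
We repair these with a translation-invariant lifting, a classical device (see~\cite{IT}).
It does in one step what is done by density points and graph compactness in~\cite[Appendix~B]{Davies}.

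\begin{lemma}\label{lem:lift}
Let $E_1,\ldots,E_k\subseteq\R^d$ be measurable, and suppose that $E_i\cap(E_i-u)$ is null whenever $|u|\in D$.
Then there are measurable $D$-avoiding sets $A_1,\ldots,A_k$ such that each $A_i\triangle E_i$ is null.
If the $E_i$ cover almost all of $\R^d$, then the $A_i$ can be chosen to cover $\R^d$.
\end{lemma}

\begin{proof}
The measurable sets with Lebesgue density one at $0$ are nonempty and closed under finite intersections, so they all belong to some ultrafilter $\mathcal U$ on $\R^d$.
It contains every conull set, and hence no null set.
Put
\[
 A_i:=\{x\in\R^d:E_i-x\in\mathcal U\}.
\]
This set contains the points where $E_i$ has density one and omits those where it has density zero.
By the Lebesgue density theorem, $A_i\triangle E_i$ is null, and so $A_i$ is measurable.
If $x$ and $x+u$ lie in $A_i$, then $\bigl(E_i\cap(E_i-u)\bigr)-x$ belongs to $\mathcal U$ and is not null, so $|u|\notin D$.
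If $\bigcup_iE_i$ is conull, then for every $x$ the union of the sets $E_i-x$ belongs to $\mathcal U$, and hence one of them does.
\end{proof}

\begin{theorem}\label{thm:transfer}
If $V$ is $(k,\alpha)$-colourable, then there are measurable $D$-avoiding sets $A_1,\ldots,A_k\subseteq\R^d$ whose union has upper density at least $\alpha$.
If $\alpha=1$, they can be chosen to cover $\R^d$.
\end{theorem}

\begin{proof}
Take $\mu$ from Lemma~\ref{lem:random}, and represent $V$ on $H:=L^2(\mu)$ by $U_vf:=f\circ T_v$.
For $1\le i\le k$, let $f_i$ be the indicator of the event $\omega(0)=i$, and put $g_i:=P_Vf_i$.
By Lemma~\ref{lem:ergodic}, for every $x\in\R^d$ the function $U_xg_i$ is a limit of convex combinations of translates of $f_i$.
Likewise $\sum_iU_xg_i$ is a limit of convex combinations of translates of $\sum_if_i$.
Hence
\begin{equation}\label{eq:weights}
 U_xg_i\ge0,\qquad\sum_iU_xg_i\le1,\qquad\int\sum_iU_xg_i\,d\mu\ge\alpha.
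\end{equation}
If $\alpha=1$, this forces $\sum_iU_xg_i=1$.
For $v\in V$ with $|v|\in D$, the points $0$ and $v$ never both have colour $i$, so $\ip{U_vf_i}{f_i}=0$.
Theorem~\ref{thm:project} and nonnegativity therefore give
\begin{equation}\label{eq:disjoint}
 (U_xg_i)(U_{x+u}g_i)=0\quad\text{almost surely}\qquad(x,u\in\R^d,\ |u|\in D).
\end{equation}

We next choose jointly measurable versions of these functions.
For $q\in\Q^d$, fix a Borel representative of $U_qg_i$ with values in $[0,1]$.
Let $\pi_n:\R^d\to\Q^d$ round to a grid so fine that $\|U_{\pi_n(x)}g_i-U_xg_i\|\le2^{-n}$ for all $x$ and $i$, and put
\[
 G_i(x,\omega):=\limsup_{n\to\infty}\,(U_{\pi_n(x)}g_i)(\omega).
\]
This function is measurable on $\R^d\times\Omega$.
Since the errors are summable, for each $x$ we have $G_i(x,\cdot)=U_xg_i$ almost surely.

Let $S$ be a countable dense subset of $\{u\in\R^d:|u|\in D\}$.
By \eqref{eq:weights}, \eqref{eq:disjoint} and Fubini's theorem, almost every $\omega$ has the property that, for almost every $x$,
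\begin{equation}\label{eq:sample}
 \sum_iG_i(x,\omega)\le1
 \qquad\text{and}\qquad
 G_i(x,\omega)\,G_i(x+u,\omega)=0\quad(u\in S,\ 1\le i\le k),
\end{equation}
with equality in the first relation if $\alpha=1$.
Let $X_n(\omega)$ be the average of $\sum_iG_i(\cdot,\omega)$ over $[-n,n]^d$.
These random variables are uniformly bounded and have mean at least $\alpha$.
By Fatou's lemma, $\limsup_nX_n$ also has mean at least $\alpha$.
We may therefore fix an $\omega$ that satisfies both~\eqref{eq:sample} and $\limsup_nX_n(\omega)\ge\alpha$.

Put $E_i:=\{x:G_i(x,\omega)>0\}$.
The union of these sets has upper density at least $\alpha$, and is conull if $\alpha=1$.
By~\eqref{eq:sample}, the set $E_i\cap(E_i-u)$ is null for $u\in S$.
Its measure inside any fixed ball is a continuous function of $u$, so it is null whenever $|u|\in D$.
Lemma~\ref{lem:lift} now gives the sets $A_i$.
\end{proof}

\section{The main theorem}\label{sec:main}

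The two equalities are the cases $k=1$ and $\alpha=1$ of Theorem~\ref{thm:transfer}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We need only reverse the inequalities in~\eqref{eq:easy}.
By definition, $V$ is $(1,\overline\alpha_D(V))$-colourable.
Theorem~\ref{thm:transfer} gives a measurable $D$-avoiding set of upper density at least $\overline\alpha_D(V)$, so $m_D(\R^d)\ge\overline\alpha_D(V)$.

If $\chi_D(V)=\infty$, there is nothing more to prove.
Otherwise $V$ is $(k,1)$-colourable with $k=\chi_D(V)$.
Theorem~\ref{thm:transfer} then covers $\R^d$ by $k$ measurable $D$-avoiding sets, so $\chi_D^{(m)}(\R^d)\le\chi_D(V)$.
\end{proof}

Applying case (a) for $d\ge4$ and case (b) for $d\ge5$ gives every equality in Theorem~\ref{thm:davies}.

{\small
\begin{thebibliography}{99}

\bibitem{Birkhoff}
G.~Birkhoff, \emph{The mean ergodic theorem}, Duke Math. J. \textbf{5} (1939), 19--20.

\bibitem{Bourgain}
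J.~Bourgain, \emph{A Szemer\'edi type theorem for sets of positive density in $\R^k$}, Israel J. Math. \textbf{54} (1986), 307--316.

\bibitem{Bukh}
B.~Bukh, \emph{Measurable sets with excluded distances}, Geom. Funct. Anal. \textbf{18} (2008), 668--697.

\bibitem{Davies}
J.~Davies, \emph{Measurable obstructions for unmeasurable colourings}, arXiv:2610.12301 (2026).

\bibitem{DOV}
E.~DeCorte, F.~M. de Oliveira Filho and F.~Vallentin, \emph{Complete positivity and distance-avoiding sets}, Math. Program. \textbf{191} (2022), 487--558.

\bibitem{deGrey}
A.~D.~N.~J. de Grey, \emph{The chromatic number of the plane is at least 5}, Geombinatorics \textbf{28} (2018), 18--31.

\bibitem{dLG}
K.~de Leeuw and I.~Glicksberg, \emph{The decomposition of certain group representations}, J. Analyse Math. \textbf{15} (1965), 135--192.

\bibitem{Falconer}
K.~J. Falconer, \emph{The realization of distances in measurable subsets covering $\R^n$}, J. Combin. Theory Ser. A \textbf{31} (1981), 184--189.

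\bibitem{FKW}
H.~Furstenberg, Y.~Katznelson and B.~Weiss, \emph{Ergodic theory and configurations in sets of positive density}, Mathematics of Ramsey Theory, Springer, 1990, pp.~184--198.

\bibitem{IT}
A.~Ionescu Tulcea and C.~Ionescu Tulcea, \emph{On the existence of a lifting commuting with the left translations of an arbitrary locally compact group}, Proc. Fifth Berkeley Sympos. Math. Statist. Probab., Vol.~II, Part~1, 1967, pp.~63--97.

\bibitem{KKV}
M.~Koshelev, A.~Kupavskii and V.~Voronov, \emph{Ordinary and measurable colorings of Euclidean three-space}, arXiv:2610.18907 (2026).

\bibitem{LR}
D.~G. Larman and C.~A. Rogers, \emph{The realization of distances within sets in Euclidean space}, Mathematika \textbf{19} (1972), 1--24.

\bibitem{LiSu}
S.~Li and Y.~Su, \emph{Every $n$ points in the plane contain $(m_1+o(1))n$ points with no unit distance}, arXiv:2610.15424 (2026).

\bibitem{Magyar}
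\'A.~Magyar, \emph{On the distribution of lattice points on spheres and level surfaces of polynomials}, J. Number Theory \textbf{122} (2007), 69--83.

\bibitem{OpenAI}
OpenAI, \emph{The Euclidean plane is not five-colorable}, preprint, 23 September 2026, \texttt{github.com/openai/math}.

\bibitem{Serre}
J.-P. Serre, \emph{A course in arithmetic}, Springer, 1973.

\bibitem{Soifer}
A.~Soifer, \emph{The mathematical coloring book}, Springer, 2009.

\bibitem{Szekely}
L.~A. Sz\'ekely, \emph{Measurable chromatic number of geometric graphs and sets without some distances in Euclidean space}, Combinatorica \textbf{4} (1984), 213--218.

\end{thebibliography}}

\end{document}
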